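# A short proof that shortest geodesics have few self-intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erlandsson and Parlier proved that on any complete orientable hyperbolic surface, a shortest closed geodesic with at least $k$ self-intersections has at most about $500k$ of them. We give a short, self-contained proof, with the bound $\max(2,6k-5)$. It consists of smoothing a crossing of smallest angle and applying Gauss–Bonnet.

## 1. Introduction

Let $X$ be a complete orientable hyperbolic surface with non-abelian fundamental group, of finite or infinite type. Closed geodesics are primitive and unoriented. A *crossing* is a pair of local branches that cross, so $r$ geodesic branches through one point give $\binom r2$ crossings. We write $i(c)$ for the number of self-crossings of a curve $c$ as drawn, $i(c,c')$ for the number of crossings between two curves, and $\ell$ for length. Let $I_k(X)$ be the largest value of $i(\gamma)$ for $\gamma$ shortest among the closed geodesics with at least $k$ self-crossings.

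**Known results.** Buser [3, Theorem 4.2.4] showed that $I_1=1$. For finite-area surfaces, Basmajian [2] bounded $I_k(X)$ in terms of $k$ and the topology. Erlandsson and Parlier [5, Theorem 1.1 of the arXiv version] proved the universal bound
$$I_k(X)\le 31\sqrt{k+\tfrac14}\,\Big(16\sqrt{k+\tfrac14}+1\Big).\tag{EP}$$
Chen [4] obtained $(128+o(1))k$ by inserting a better length estimate into their argument. For finite-type surfaces with a cusp, Vo [8] showed that $I_k(X)=k$ when $k$ is large in terms of $X$.

**What is new.** We prove the following directly.

**Theorem.** *If $\gamma$ is a closed geodesic on $X$ with $N\ge3$ self-crossings, then there is a strictly shorter closed geodesic $\delta$ with $(N-1)/6\le i(\delta)<N$.*

**Corollary.** *For every $k\ge0$ we have $I_k(X)\le\max(2,\,6k-5)$. In particular, (EP) holds.*

Indeed, if $N>\max(2,6k-5)$, then $i(\delta)>k-1$, so $\gamma$ is not shortest. On a surface of infinite type a shortest geodesic need not exist. Iterating the theorem still replaces any geodesic with at least $k$ self-crossings by one that is no longer and has between $k$ and $\max(2,6k-5)$ self-crossings.

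The proof in [5] starts from a theorem of Basmajian that bounds $\ell(\gamma)$ in terms of the shortest figure eight. It then cuts $\gamma$ into short segments, classifies their winding in embedded cylinders, and applies two unwinding arguments. We need none of this. We use only Gauss–Bonnet, plane topology and textbook facts about hyperbolic isometries.

**Credit.** Smoothing a crossing chosen by its angle appears in the preprint [7] and in the work of Arenas and Neumann-Coto [1] on arcs and multicurves. Lemma 2 below is essentially due to the latter. The preprint [7] announced that $I_k=k$. To my knowledge that claim has not been established, and the later paper [4] treats even $I_k/k\to1$ as a conjecture. Arguments with minimal bigons are classical; see Hass and Scott [6]. No result of these papers is used here.

The difficulty for a single closed geodesic is that smoothing its smallest angle may disconnect it, and the two pieces may lose crossings when straightened. The new ingredient, Lemma 4, shows that in this event one piece already has enough self-crossings.

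## 2. Preliminaries

Write $X=\mathbb H/\Gamma$, where $\mathbb H$ is the unit disc. If $X$ has geodesic boundary, first attach funnels or half-planes; this does not change the closed geodesics.

**Smoothing.** Two geodesic branches crossing at an angle $\theta\in(0,\pi/2]$ bound two *narrow* sectors of angle $\theta$ and two *wide* sectors of angle $\pi-\theta$. If $\theta=\pi/2$, call either opposite pair wide. To *smooth* the crossing, replace the two branches by the boundaries of the two wide sectors. This preserves total length. Each new branch has a *corner*, where it turns by $\theta$, and the two new branches touch without crossing. The geodesic arcs between consecutive corners are *edges*.

We smooth only when no third branch through the point enters the narrow sectors. Any third branch then crosses both new branches, so **the number of crossings drops by exactly one**.

**Lifts.** A *lift* of a closed curve is a bi-infinite path in $\mathbb H$ covering it. Its *period* is the element of $\Gamma$ that advances it once around the curve. Call a system of curves *taut* if every lift is embedded and any two lifts meet at most once. The first lemma is standard.

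**Lemma 1.** *In a taut system of closed geodesic polygons, every component $c$ that takes part in a crossing is freely homotopic to a primitive closed geodesic $c^*$. Two lifts of such components cross if and only if the axes of their periods cross.*

*Proof.* Periods are nontrivial because lifts are embedded. If a period were $h^n$ with $n\ge2$, its lift would project to a closed curve winding $n$ times around the cylinder $\mathbb H/\langle h\rangle$. Such a curve has a double point. So two lifts with period $h^n$ would meet, and hence meet infinitely often. Thus periods are primitive.

The ends of a lift converge to the fixed points of its period. If the periods of two lifts share a fixed point, they lie in a common cyclic group, by discreteness. The lifts then meet infinitely often or never, hence never. Otherwise, since the lifts meet at most once, they cross exactly when their endpoints separate each other on $\partial\mathbb H$. This means that both periods are hyperbolic and their axes cross. ∎

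Crossings correspond to $\Gamma$-orbits of crossing pairs of lifts. So for components $c$ and $a\ne b$ as in Lemma 1,
$$i(c^*)=i(c),\qquad i(a,b)=\begin{cases}i(a^*,b^*)&\text{if }a^*\ne b^*,\\ 2\,i(a)&\text{if }a^*=b^*.\end{cases}\tag{1}$$
If $c$ has a corner, then $\ell(c^*)<\ell(c)$.

**Gauss–Bonnet.** If a system is not taut, there is an embedded disc in $\mathbb H$ bounded by one arc of a lift (a *monogon*) or by arcs of two lifts (a *bigon*). These arcs are its *sides*, and their endpoints are its *vertices*. A *corner of a side* always means a corner in the interior of that side.

Let $\phi_v$ be the interior angle at a vertex $v$. Let $T$ be the sum of the turns at the corners of the sides, counted positively when they are towards the disc. The area of the disc is $T+\sum_v(\pi-\phi_v)-2\pi>0$. There are at most two vertices, so
$$T>\sum_v\phi_v.\tag{2}$$

## 3. Joining two geodesics

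**Lemma 2.** *Let $\alpha\ne\beta$ be closed geodesics that cross. Among the crossings of $\alpha$ with $\beta$, smooth one of smallest angle $\eta$. The result is a single taut curve with $i(\alpha)+i(\beta)+i(\alpha,\beta)-1$ crossings.*

*Proof.* A third branch in the narrow sectors would give a crossing of $\alpha$ with $\beta$ of smaller angle. So the smoothing is allowed, and the count follows.

Orient $\alpha$ and $\beta$ so that their unit tangent vectors $u,w$ at the crossing make the angle $\eta$. Exchanging names if necessary, assume that $w$ is $u$ rotated to the left by $\eta$. The smoothed curve is the product loop $\alpha\beta$. Along a lift, *in either direction*, passing from an $\alpha$-edge to a $\beta$-edge turns $\pm u$ into $\pm w$. This is a left turn by $\eta$. Passing from $\beta$ to $\alpha$ is a right turn by $\eta$.

Suppose there is a monogon or bigon, and walk around it. We change from $\alpha$ to $\beta$ as often as from $\beta$ to $\alpha$. If $s$ of all these changes happen at vertices rather than at corners of the sides, then $T\le s\eta$. But each of those $s$ vertices has angle at least $\eta$, contradicting (2). ∎

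## 4. Smoothing one geodesic

Smooth a non-simple closed geodesic $\gamma$ at a self-crossing of smallest angle $\theta$. By minimality, no third branch enters the narrow sectors.

The crossing divides $\gamma$ into two loops $a$ and $b$. Say that $a$ leaves with tangent vector $u$ and returns with $w$, so that $b$ leaves with $w$ and returns with $u$. There are two possibilities.

- If $\angle(u,w)=\theta$, the smoothing has the two components $a$ and $b$, with one corner each.
- If $\angle(u,-w)=\theta$, it is the single curve $ab^{-1}$. Its two corners turn $w$ into $-u$ and $-w$ into $u$, which is the same rotation.

When $\theta=\pi/2$ we may take either. In both cases, each component has one or two edges, and each lift always turns the same way by $\theta$.

**Lemma 3.** *Each lift is embedded and bounds a closed convex region $R\subset\mathbb H$. There is a closed round disc $D\supset R$ in the Riemann sphere such that all corners of the lift lie on $\partial D$, and every point of $D\cap\partial\mathbb H$ is a limit point of $R$.*

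*Proof.* Let $x_j$, $j\in\mathbb Z$, be the corners. The turns are equal and the edge lengths are 2-periodic. So reflection in the perpendicular bisector of any edge maps the lift to itself, reversing it. The product of the reflections for two consecutive edges sends each $x_j$ to $x_{j+2}$, and is therefore a nontrivial element $h\in\Gamma$. Both mirrors are perpendicular to the axis of $h$ or, if $h$ is parabolic, end at its fixed point. Hence all the $x_j$ lie on one hypercycle (equidistant curve) or horocycle $C$ of $h$.

The triangle $x_{j-1}x_jx_{j+1}$ has angle $\pi-\theta\ge\pi/2$ at $x_j$, so the opposite side is its longest. Along $C$, distance increases with arc length. Thus $x_j$ lies between $x_{j-1}$ and $x_{j+1}$ on $C$, and the lift is a convex polygonal line inscribed in $C$. Take $D$ to be the disc on the convex side of $C$ bounded by the circle containing $C$. ∎

Two lifts that touch at a corner lie in opposite wide sectors, by convexity, and so do not meet again. Consequently **both vertices of any bigon are crossings**.

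**Lemma 4.**

(i) *Each component of the smoothing is taut on its own.*

(ii) *If there are two components $a,b$, then either $a\cup b$ is taut or $i(a,b)\le4\max\big(i(a),i(b)\big)$.*

*Proof.* Lifts are embedded, so only bigons matter. Let $c,c'$ be components, possibly equal, such that a lift of $c$ and a lift of $c'$ bound a bigon. Only finitely many edges meet a compact set, so we can choose such a bigon $B$ that is minimal under inclusion. Let its sides be $\sigma\subset\tilde c$ and $\sigma'\subset\tilde c'$, with $m$ and $m'$ corners. Both vertex angles are at least $\theta$, so (2) gives
$$\pm m\pm m'\ge3,\tag{3}$$
where a side has the sign $+$ if it turns towards $B$.

A lift of $c'$ that crosses into $B$ through the interior of $\sigma$ cannot meet $\sigma$ again before leaving $B$, since it would cut off a smaller bigon. It therefore leaves by crossing the interior of $\sigma'$. Writing $n(\cdot)$ for the number of crossings of lifts of $c'$ with the interior of a side, we get
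$$n(\sigma)\le n(\sigma').\tag{4}$$
Likewise $\tilde c'$ does not enter the interior of $B$: being embedded, it would have to enter and leave through $\sigma$. The same statements hold with the roles of the two sides exchanged.

We show that $c\ne c'$ gives the inequality in (ii), and that $c=c'$ is impossible.

**Case $c\ne c'$.** Write $\ell(\sigma)=t\,\ell(c)$ and $\ell(\sigma')=t'\ell(c')$. By symmetry, assume $t\ge t'$. Each component has one corner, and by (3) some side has at least two, so $t>1$. Let $j\ge1$ be the integer with $j<t\le j+1$.

The interior of $\sigma$ runs over every part of $c$ at least $j$ times. That of $\sigma'$ runs over every part of $c'$ at most $j+1$ times. One circuit of $c'$ passes each of its self-crossings twice, so (4) gives
$$j\,i(c,c')\le2(j+1)\,i(c')\le4j\,i(c').$$
This is the inequality in (ii).

**Case $c=c'$.** By symmetry, assume $m\ge m'$. Suppose first that $m\ge m'+3$. The interior of $\sigma$ contains $m'+2$ consecutive edges, while $\sigma'$ lies within $m'+1$ consecutive edges. As $c$ has at most two edges, some $\Gamma$-translate of $\sigma'$ lies in the interior of $\sigma$. The endpoints of $\sigma'$ are crossings, so $n(\sigma)\ge n(\sigma')+2$. This contradicts (4).

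Thus $m-m'\le2$. Now (3) forces both signs to be $+$, with $m\ge2$ and $m'\ge1$. Two consecutive corners of $\sigma$ cover all the corners of $c$. So some $g\in\Gamma\setminus\{1\}$ carries $\tilde c$ to $\tilde c'$, and carries a corner $x$ of $\sigma$ to a corner $gx$ of $\sigma'$.

Let $R$ and $D$ be given by Lemma 3 for $\tilde c$. Both sides turn towards $B$ and neither lift enters its interior, so $B\subset R\cap gR$. The latter set is convex and has $\partial B$ in its boundary. Hence
$$R\cap gR=B.$$
Since $x,gx\in B$, the points $g^{-1}x$ and $gx$ lie in $R\subset D$, while $x\in\partial D$.

Let $E$ be the circle in the Riemann sphere that contains the hypercycle, horocycle or axis of $g$ through $x$. Then $E\cap D$ is either all of $E$ or an arc ending at $x$. In both cases it contains the arc of $E$ from $g^{-1}x$ to $gx$ that avoids $x$. That arc contains a fixed point $\xi\in\partial\mathbb H$ of $g$.

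By Lemma 3, $\xi$ is a limit point of $R$, and hence also of $gR$. By convexity, the geodesic ray from $x$ to $\xi$ lies in $R\cap gR=B$. This is impossible, since $B$ is compact. ∎

## 5. Proof of the theorem

Smooth $\gamma$ as in Section 4. The result has total length $\ell(\gamma)$ and $N-1$ crossings.

If it is a single curve $c$, then $c$ is taut by Lemma 4(i). By Lemma 1 and (1), $\delta=c^*$ is shorter than $\gamma$ and has $N-1$ self-crossings.

Otherwise it has two components $a,b$, say with $i(a)\ge i(b)$, and
$$N-1=i(a)+i(b)+i(a,b).$$

If $i(a,b)\le4\,i(a)$, then $i(a)\ge(N-1)/6>0$. The curve $a$ is taut by Lemma 4(i), and we take $\delta=a^*$.

If $i(a,b)>4\,i(a)$, then $a\cup b$ is taut by Lemma 4(ii). By Lemma 1 and (1), the geodesics $a^*,b^*$ exist, are distinct, cross each other, and have $N-1$ crossings in total. Lemma 2 joins them into a taut curve $c$ of length $\ell(a^*)+\ell(b^*)<\ell(\gamma)$ with $N-2$ crossings. Since $N\ge3$, we have $N-2\ge(N-1)/6>0$, and we take $\delta=c^*$. ∎

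## References

1. M. Arenas and M. Neumann-Coto, *Taut smoothings of arcs and curves*, arXiv:2402.06623.
2. A. Basmajian, *The stable neighborhood theorem and lengths of closed geodesics*, Proc. Amer. Math. Soc. 119 (1993), 217–224.
3. P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.
4. C. Chen, *Shortest $k$-geodesics on hyperbolic surfaces*, arXiv:2511.21993.
5. V. Erlandsson and H. Parlier, *Short closed geodesics with self-intersections*, Math. Proc. Cambridge Philos. Soc. 169 (2020), 623–638; arXiv:1609.00217.
6. J. Hass and P. Scott, *Intersections of curves on surfaces*, Israel J. Math. 51 (1985), 90–120.
7. H. Parlier, *Smoothing curves carefully*, arXiv:2308.10271.
8. H. Vo, *Short closed geodesics on cusped hyperbolic surfaces*, Pacific J. Math. 318 (2022), 127–151.
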